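\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\spr}{spr}

\begin{document}

\title[Karmarkar--Karp differencing method]{Exact approximation ratios of the\\ Karmarkar--Karp differencing method\\ for multi-processor scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest differencing method (LDM) of Karmarkar and Karp is a standard heuristic for minimizing makespan on $m$ identical machines. Its worst-case ratio for $m=2$ has been known since 1987. For $m\geq 3$, Michiels, Korst, Aarts and van Leeuwen placed the ratio between $\frac43-\frac1{3(m-1)}$ and $\frac43-\frac1{3m}$, and left the exact value open. We prove that it is $\frac43-\frac1{3(m-1)}$ for every $m\geq3$, however ties are broken. We also settle the corresponding question for the balanced version of the method, in which every machine receives $k$ jobs: the ratio is $2-\sum_{i=0}^{k-1}i!/k!$ for every $k\geq 4$. This was known only for $k\leq7$, by a computer-assisted proof. Our proofs adapt the approach that Ravi and Tun\c{c}el used for the Coffman--Sethi conjecture.
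\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the parallel identical machine model, $n$ independent jobs with processing times $p_1\geq p_2\geq\dots\geq p_n\geq0$ are distributed, without pre-emption, over $m\geq2$ identical machines. The \emph{load} of a machine is the total processing time of its jobs, and the \emph{makespan} is the largest load. We consider two problems:
\begin{itemize}
\item minimize the makespan over all schedules;
\item for $n=km$, minimize the makespan over the \emph{balanced} schedules, which give exactly $k$ jobs to every machine.
\end{itemize}
The first is $Pm\,/\,/\,C_{\max}$, also called multiway number partitioning. The second is called balanced number partitioning, or $k$-partitioning. (If $m$ does not divide $n$, one adds jobs with processing time zero.) Both are $\mathcal{NP}$-hard. The usual benchmark for a fast heuristic is the Longest Processing Time (LPT) rule.

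\begin{theorem}[Graham \cite{Graham}]
The worst-case ratio of LPT is $\frac43-\frac1{3m}$.
\end{theorem}

In 1982, Karmarkar and Karp \cite{KK} introduced a different principle. Their \emph{largest differencing method} (LDM) maintains a pool of partial schedules, initially one for each job. It repeatedly takes the two most unevenly loaded members and merges them, joining heavy machines of one to light machines of the other. The \emph{balanced} version (BLDM) starts instead from $k$ partial schedules, each holding $m$ consecutive jobs on distinct machines. On random data, differencing is far more accurate than LPT \cite{Yakir,BM}. Its worst case has been harder to determine. Fischetti and Martello \cite{FM} proved that the ratio of LDM is $7/6$ for $m=2$. To state the best results beyond that case, put
\[
\rho_m:=\frac43-\frac1{3(m-1)},\qquad \eta_k:=\sum_{i=0}^{k-1}\frac{i!}{k!}.
\]

\begin{theorem}[Michiels, Korst, Aarts and van Leeuwen \cite{MKAL07}]
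For $m\geq3$, the worst-case ratio of LDM lies between $\rho_m$ and $\frac43-\frac1{3m}$.
\end{theorem}

\begin{theorem}[Michiels, Aarts, Korst, van Leeuwen and Spieksma \cite{MAKLS12}; see also \cite{MKAL03}]
For fixed $k$ and arbitrary $m$, the worst-case ratio of BLDM equals $2-\eta_k$ if $3\leq k\leq7$, and lies between $2-\eta_k$ and $2-\frac1{k-1}$ if $k\geq8$.
\end{theorem}

The exact values in the last theorem come from solving one mixed integer program for each $k$. Although the remaining intervals are short, they leave two basic questions unanswered. In particular, they do not tell us whether LDM has a better guarantee than LPT for any $m\geq3$.

\begin{center}
\fbox{\parbox{4.6in}{\underline{Open problems} \cite{MKAL07,MAKLS12}:\\[3pt]
Determine the exact worst-case ratio of LDM for $m\geq3$, and the exact worst-case ratio of BLDM for $k\geq8$.}}
\end{center}

We prove that the answers are $\rho_m$ and $2-\eta_k$. The lower bounds are due to the authors just cited. For completeness, we give instances that attain them.

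For LDM, let $\mu:=m-1$ and $q_i:=2\mu-\lceil i/2\rceil$. Take the processing times
\[
3\mu,\ q_1,\ q_2,\ \dots,\ q_{2\mu},\ \mu .
\]
This is Graham's instance for $\mu$ machines with one large job added. The optimal makespan is $3\mu$: use the machines $\{3\mu\}$, $\{\mu,\mu,\mu\}$, and $\{q_i,q_{2\mu-1-i}\}$ for $1\leq i<\mu$. Since $q_i+q_{2\mu+1-i}=3\mu-1$, the partial schedule containing the large job stays the most uneven one until the last merge. Thus LDM acts like LPT, and its makespan is $4\mu-1=\rho_m\cdot3\mu$. For $m=4$, it returns $\{9\},\{5,3,3\},\{5,3\},\{4,4\}$, whereas $\{9\},\{5,4\},\{5,4\},\{3,3,3\}$ is optimal.

For BLDM, let $y_r:=\sum_{j=r}^{k-1}j!/k!$ for $2\leq r\leq k-1$. A machine of \emph{type} $s\in\{2,\dots,k-1\}$ holds $s+1$ jobs of size $y_s$ and one job of each size $y_{s+2},\dots,y_{k-1}$. Its load is $(s!+\sum_{j=s}^{k-1}j\cdot j!)/k!=1$. Take $c_s:=s-1+s\sum_{j>s}c_j$ machines of type $s$, and one more machine holding a job of size $1$. Let $m$ be the total number of machines, and fill every machine up to $k$ jobs with zeros. The typed machines hold exactly $rm-1$ jobs of size at least $y_r$. So the instance consists of one job of size $1$, then $2m-1$ jobs of size $y_2$, then $m$ jobs of each size $y_3,\dots,y_{k-1},0$. Its optimal makespan is $1$, and BLDM has makespan $1+\sum_{r}y_r=2-\eta_k$.

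Our approach to the upper bounds comes from the proof of the Coffman--Sethi conjecture by Ravi and Tun\c{c}el \cite{RT}, which builds on their work with Huang \cite{RTH}. That conjecture concerns the LD algorithm of \cite{CS}, whose basic step is the same merge. Their proof shrinks a presumed minimal counterexample, controls the effect through a monotonicity property of the sorted loads, and reaches linear inequalities in one number per rank. In a differencing algorithm, shrinking an instance can change the order of the merges. We therefore split each run into two phases, and apply monotonicity only in the second, where the order is stable. For LDM, this leaves at most three ranks. For BLDM, it leaves one number per rank, and we bound the sum of these numbers by a packing inequality valid for all $k$ (Lemma~\ref{lem:packing}). Discarding small jobs and averaging loads go back to Graham \cite{Graham}, and the same kind of reasoning underlies the earlier work on differencing \cite{FM,MKAL07,MAKLS12}. Our proofs are self-contained and use no computer.

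Stronger guarantees are available from other algorithms, such as MultiFit \cite{CGJ} and the approximation scheme of Hochbaum and Shmoys \cite{HS}. For heuristics for the balanced problem, see Babel, Kellerer and Kotov \cite{BKK}. Our subject is the exact behaviour of the differencing method itself. As a by-product, we also determine how much makespan one may lose by insisting on minimum total flowtime (Corollary~\ref{cor:flow}).

Section~\ref{sec:defs} defines the algorithms and develops their common properties. Section~\ref{sec:ldm} treats LDM, and Section~\ref{sec:bldm} treats BLDM.

\section{Differencing algorithms, definitions and some properties}
\label{sec:defs}

A \emph{partial schedule} $A$ assigns some of the jobs to the $m$ machines. Its \emph{profile} is the sorted vector of loads $a_1\geq\dots\geq a_m$, and its \emph{spread} is $\spr(A):=a_1-a_m$. We write $a(i):=a_{m+1-i}$ for the $i$th smallest load. If $A$ and $B$ have no job in common, their \emph{merge} $A\oplus B$ joins the $i$th heaviest machine of $A$ to the $i$th lightest machine of $B$, for every $i$. The resulting machine has load $a_i+b(i)$, and we say that it \emph{comes from position $i$} of $A$.

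A \emph{row} is a partial schedule with at most one job on each machine. It is \emph{full} if it has $m$ jobs. When processing times are positive, merging two rows with at most $m$ jobs in total gives a row. \emph{Rank} $r$ consists of the jobs $(r-1)m+1,\dots,rm$, and $R_r$ denotes their full row.

LDM starts with a pool of $n$ one-job rows. BLDM starts with the pool $R_1,\dots,R_k$. While the pool has more than one member, both algorithms replace two members of largest spread by their merge. Ties are broken arbitrarily, and we call any such execution a \emph{run}. We renumber equal jobs whenever convenient. The LD algorithm returns $(\cdots(R_1\oplus R_2)\oplus\cdots)\oplus R_k$.

Fix a run. Let $\ell_1\geq\dots\geq\ell_m$ be its final profile, and suppose that $d:=\ell_1-\ell_m>0$. We continue with two definitions that depend on $d$.
\begin{itemize}
\item A partial schedule is \emph{wide} if its spread is at least $d$, and \emph{narrow} otherwise.
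\item Position $i$ of $A$, or the machine in that position, is \emph{high} if $a_i\geq a_m+d$.
\end{itemize}
Thus $A$ is wide exactly when position $1$ is high. Position $m$ is never high.

\begin{lemma}\label{lem:merge}
We have $\spr(A\oplus B)\leq\max\{\spr(A),\spr(B)\}$. If $B$ is narrow, then every high machine of $A\oplus B$ comes from a high position of $A$.
\end{lemma}

\begin{proof}
The difference $(a_i+b(i))-(a_j+b(j))$ is at most $a_i-a_j$ if $i\leq j$, and at most $b(i)-b(j)$ if $i\geq j$. So it is at most $\max\{a_i-a_m,\spr(B)\}$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:phases}
The run has two phases, either of which may be empty. The first phase merges only wide partial schedules. It ends with a pool consisting of one wide partial schedule $A^0$ and narrow ones $B^1,\dots,B^q$. The second phase forms $A^s:=A^{s-1}\oplus B^s$ for $s=1,\dots,q$, and every $A^s$ is wide.
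\end{lemma}

\begin{proof}
The final schedule is wide, so by Lemma~\ref{lem:merge} the pool always has a wide member. While it has two or more, two of them are selected. Once it has exactly one, that member is selected, and the result is the only member of the next pool that can be wide.
\end{proof}

The next lemma bounds the makespan by the load of a machine that takes the same position in every merge.

\begin{lemma}\label{lem:pattern}
Let $B^1,\dots,B^q$ be narrow, let $A^s=A^{s-1}\oplus B^s$, and let $A^q$ be wide. Then, for some high position $h$ of $A^0$,
\[
a^q_1\leq a^0_h+\sum_{s=1}^q b^s(h).
\]
\end{lemma}

\begin{proof}
Let $1,\dots,h_0$ be the high positions of $A^0$. By Lemma~\ref{lem:merge}, no $A^s$ has more than $h_0$ high positions, and $h_0\geq1$. Put
\[
\Phi^s_i:=\max_{i\leq h\leq h_0}\Big\{a^0_h+\sum_{\sigma=1}^s b^\sigma(h)\Big\}.
\]
We show by induction that $a^s_i\leq\Phi^s_i$ for every high position $i$ of $A^s$. This is clear for $s=0$. For $s\geq1$, the $i$ heaviest machines of $A^s$ come from $i$ distinct high positions of $A^{s-1}$. One of these is a position $j\geq i$. Since $b^s(j)\leq b^s(h)$ for $h\geq j$,
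\[
a^s_i\leq a^{s-1}_j+b^s(j)\leq\Phi^{s-1}_j+b^s(j)\leq\Phi^s_j\leq\Phi^s_i .
\]
Now take $s=q$ and $i=1$.
\end{proof}

Next comes our way of producing a smaller instance. It plays the role of the profile monotonicity lemma of \cite{RT,RTH}.

\begin{lemma}\label{lem:delete}
If a run of LDM has $p_n<d$, then some run of LDM on the jobs $1,\dots,n-1$ has the same makespan.
\end{lemma}

\begin{proof}
The one-job row of job $n$ is narrow, so it is one of the $B^s$. Perform the same merges, but skip that one. Let $\bar A^s$ be the counterpart of $A^s$. We claim that $\bar a^s\leq a^s$ componentwise, with equality at the high positions of $A^s$.

Suppose that this holds for $s-1$. Before sorting, the new loads are $a^{s-1}_i+b^s(i)$ and $\bar a^{s-1}_i+\bar b^s(i)$, where $\bar b^s=0$ in the skipped step and $\bar b^s=b^s$ otherwise. The second load is at most the first. They are equal when $i$ is high in $A^{s-1}$; in the skipped step, this is because $b^s(i)=0$ for $i<m$. Sorting preserves the inequality. By Lemma~\ref{lem:merge}, all high loads of $A^s$ also occur in $\bar A^s$, which proves the claim.

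Hence $\bar a^s_1=a^s_1$ and $\bar a^s_m\leq a^s_m$. Every $\bar A^s$ is therefore wide, so the new sequence of merges is a run of LDM. Its makespan is unchanged.
\end{proof}

Finally, we dispose of ties between equal jobs.

\begin{lemma}\label{lem:rows}
Consider a run of LDM with $p_n\geq d$. Suppose that, at some moment, the pool consists of narrow partial schedules and the one-job rows of the jobs $i+1,\dots,n$, where $n\geq i+m$. Then the rest of the run can be changed, keeping the final profile, so that it next builds the full row of the jobs $i+1,\dots,i+m$.
\end{lemma}

\begin{proof}
Let $p:=p_{i+1}$, and suppose that exactly $s$ of the jobs $i+1,\dots,n$ have size $p$. Call a partial schedule \emph{pure} if it is built from these $s$ jobs only. Its loads are multiples of $p$, and by Lemma~\ref{lem:merge} they differ by at most $p$. So its spread is $0$ or $p$, and its profile is determined by its number of jobs. The run merges pure schedules of spread $p$ until at most one is left.

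If $s<m$, this stage produces one row of $s$ jobs. That row has the strictly largest spread until it is full, so it absorbs the next $m-s$ jobs.

If $s\geq m$, the stage produces pure schedules of spread $0$ and, unless $m$ divides $s$, one further pure schedule. Up to an additive constant, its profile is that of a row of $s\bmod m$ jobs. The same description holds if the $s$ jobs are collected into rows, $m$ at a time, and that is a legitimate way to carry out the stage. Additive constants and members of spread $0$ affect neither the merges among members of positive spread nor the differences between the final loads. The total load is fixed, so the final profile can be kept.
\end{proof}

\section{A proof of the bound for LDM}
\label{sec:ldm}

Fix $m\geq3$, and note that $\rho_m\geq7/6$. A \emph{counterexample} is an instance together with a run of LDM whose makespan exceeds $\rho_m$ times the optimum. It is \emph{minimal} if $n$ is as small as possible. Throughout this section, we consider a presumed minimal counterexample. We scale the optimal makespan to $1$, fix an optimal schedule, and put $z:=p_n$. We write $M$ for a machine of load $\ell_1>\rho_m$ in the LDM schedule.

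Every load is at least $\ell_1-d$, so $m\geq\ell_1+(m-1)(\ell_1-d)$. This gives
\[
d>\frac{m}{m-1}(\rho_m-1)=\frac13\Big(1-\frac1{(m-1)^2}\Big).
\]
Deleting a job does not increase the optimum, so minimality and Lemma~\ref{lem:delete} give $z\geq d$. Thus
\begin{equation}\label{eq:zd}
z\geq d>\tfrac14,\qquad\text{and}\qquad d>\tfrac8{27}\ \text{ if } m\geq4 .
\end{equation}
In particular, no machine of the optimal schedule has four jobs, and every load in the LDM schedule is at least $\ell_1-z>1-z$.

We have $n>m$, since otherwise LDM returns a row, which is optimal. Two of the first $m+1$ jobs share a machine in the optimal schedule, so $p_{m+1}\leq1/2$. By Lemma~\ref{lem:rows}, we may assume that the run begins by building $R_1$. Then every machine of the LDM schedule has exactly one job of rank $1$, and its other jobs have size at most $\min\{p_m,1/2\}$.

\begin{lemma}\label{lem:basic}
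In a minimal counterexample, the following properties hold:
\begin{enumerate}[(i)]
\item $z\leq1/3$;
\item every machine of the optimal schedule has two or three jobs, and hence $2m\leq n\leq3m$ and $p_1\leq1-z$;
\item every machine of the LDM schedule has at least two jobs.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $z>1/3$. Count a job twice if its size exceeds $1-z$, and once otherwise. Each machine of the optimal schedule counts at most $2$, and each machine of the LDM schedule counts at least $2$. So $M$ counts exactly $2$. As $\ell_1>1$, it holds two jobs, each of size at most $1-z$. Then $\ell_1\leq(1-z)+1/2<7/6$, a contradiction.

(ii) Suppose that some machine of the optimal schedule has at most one job. If it is empty, move any job there. Then there is a job $j$ such that all other jobs have total size at most $m-1$. If $j$ is not on $M$, consider the $m-1$ machines of the LDM schedule that do not hold $j$. They give
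\[
\ell_1+(m-2)(\ell_1-d)\leq m-1.
\]
If $j$ is on $M$, then $M$ holds another job, of size at least $d$. Hence $d+(m-1)(\ell_1-d)\leq m-1$, which is the same inequality. Using $d\leq z\leq1/3$, we get $\ell_1\leq1+\frac{m-2}{m-1}d\leq\rho_m$, a contradiction.

(iii) Every load exceeds $1-z\geq p_1$.
\end{proof}

Call a job \emph{long} if its size exceeds $1/2$, and \emph{short} otherwise. In the optimal schedule, a long job shares its machine with exactly one job, which is short. The next lemma excludes instances such as Graham's worst case for LPT on $m$ machines.

\begin{lemma}\label{lem:wide}
In a minimal counterexample, $p_1\geq p_m+d$.
\end{lemma}

\begin{proof}
Suppose not, so that $R_1$ is narrow. By Lemma~\ref{lem:rows}, we may assume that the run builds $R_2$ next. Its spread is at most $1/2-z<d$, so it is narrow too. The first phase then collects the remaining $j:=n-2m$ jobs into one row $A^0$. This row must be wide, so $1\leq j<m$, and its high positions are $1,\dots,j$. By Lemma~\ref{lem:pattern}, for some $h\leq j$,
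\begin{equation}\label{eq:three}
\ell_1\leq p_{m+1-h}+p_{2m+1-h}+p_{2m+h}.
\end{equation}

The optimal schedule has exactly $j$ machines with three jobs. Hence there are at most $m-j\leq m-h$ long jobs, and $p_{m+1-h}\leq1/2$.

Now restrict the optimal schedule to the first $2m+h$ jobs. At least $h$ machines keep three jobs. If each of them held at most one of the first $2m+1-h$ jobs, there would be at most $2m-h$ such jobs in all. So one of them holds two, and $2p_{2m+1-h}+p_{2m+h}\leq1$. It follows that $p_{2m+h}\leq1/3$ and $p_{2m+1-h}+p_{2m+h}\leq2/3$. Then \eqref{eq:three} gives $\ell_1\leq7/6$, a contradiction.
\end{proof}

Lemmas~\ref{lem:basic} and~\ref{lem:wide} show that job $1$ is long, and that
\begin{equation}\label{eq:pm}
p_m\leq p_1-d\leq1-z-d .
\end{equation}
Give \emph{weight} $2$ to each long job and weight $1$ to each short job. Every machine of the optimal schedule has weight at most $3$, so the total weight is at most $3m$.

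\begin{lemma}\label{lem:AB}
A minimal counterexample is of one of the following two types.
\begin{itemize}
\item \emph{Type A.} Machine $M$ holds exactly three jobs, all short, and every machine of the optimal schedule has weight $3$. Moreover, $p_m<2/3-z$, and $p_m<1/3$ if $m\geq4$.
\item \emph{Type B.} Machine $M$ holds job $1$ and exactly one other job.
\end{itemize}
\end{lemma}

\begin{proof}
A machine of the LDM schedule with weight less than $3$ holds exactly two short jobs, one of them outside rank $1$. If there is such a machine, then
\begin{equation}\label{eq:light}
\ell_1-d\leq\tfrac12+p_m .
\end{equation}

First suppose that $M$ holds job $1$. If it has three or more jobs, its weight is at least $4$. Then some machine has weight less than $3$, and \eqref{eq:light} holds. However, $\ell_1-d\geq p_1+2z-d\geq p_m+2z>p_m+1/2$. So the counterexample is of Type B.

Now suppose that $M$ does not hold job $1$. The machine that does has load at least $p_1+z\geq p_m+d+z$. Therefore
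\[
m\geq\ell_1+(p_m+d+z)+(m-2)(\ell_1-d).
\]
Since $(m-1)\ell_1>(4m-5)/3$, we obtain
\[
p_m<\frac{5-m}3+(m-3)d-z .
\]
As $d\leq z\leq1/3$, this gives both of the stated bounds on $p_m$.

Inequality \eqref{eq:light} would now imply $\ell_1<7/6$. So every machine of the LDM schedule has weight at least $3$, and all machines of both schedules have weight exactly $3$. If $M$ had two jobs, then $\ell_1\leq p_1+p_m<5/3-2z<7/6$. Hence $M$ holds three short jobs, and the counterexample is of Type A.
\end{proof}

\begin{theorem}\label{thm:m4}
For $m\geq4$, the makespan of every run of LDM is at most $\rho_m$ times the optimum.
\end{theorem}

\begin{proof}
For Type A, we have $\ell_1\leq1/2+2p_m<7/6$. For Type B, relations \eqref{eq:zd} and \eqref{eq:pm} give $\ell_1\leq p_1+p_m\leq2-3d<10/9$. Both are impossible.
\end{proof}

Three machines require one more property of the run.

\begin{lemma}\label{lem:p4}
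In a minimal counterexample with $m=3$, suppose that $p_4>1/3$ and that the job of rank $1$ on $M$ is larger than $p_3$. Then some job of size $p_4$ outside rank $1$ is not on $M$.
\end{lemma}

\begin{proof}
If job $7$ exists, then $p_7\leq1/3<p_4$. After building $R_1$, the run either merges $R_1$ with a job of size $p_4$, or builds the row $X$ of jobs $4$ and $5$, whose spread is $p_4$. In the latter case, the next step merges $X$ with $R_1$, or $R_1$ with a job of size $p_4$, or $X$ with job $6$.

Unless the last possibility occurs, a job of size $p_4$ joins the lightest machine of $R_1$. That machine holds a job of size $p_3$, so it does not become $M$.

In the last possibility, the run builds $R_2$, which is narrow. In the second phase, the heaviest machine of $R_2$ is joined to position $3$ of some $A^s$. That position is not high, whereas $M$ is high in the final schedule. By Lemma~\ref{lem:merge}, this machine does not become $M$.
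\end{proof}

\begin{theorem}\label{thm:m3}
For $m=3$, the makespan of every run of LDM is at most $7/6$ times the optimum.
\end{theorem}

\begin{proof}
Consider a minimal counterexample of Type A. Let $u\geq v\geq w$ be the sizes of the jobs on $M$, where $u$ belongs to rank $1$. We know that $u\leq1/2$, that $v\leq p_3<2/3-z$, and that $u+v+w>7/6$. Hence
\begin{equation}\label{eq:uvw}
v+w>\tfrac23,\qquad u+w>\tfrac12+z>1-d .
\end{equation}
Each machine of the optimal schedule holds either three short jobs, or a long job and a short job.

Suppose that $u=p_3$. If two jobs of $M$ share a machine in the optimal schedule, then that machine has a third job, so $v+w\leq1-z$. This gives $\ell_1<5/3-2z<7/6$. Otherwise, one job of $M$ shares a machine with job $1$. Then $w\leq1-p_1\leq1-u-d$, contrary to \eqref{eq:uvw}.

So $u>p_3$, and $u$ is the size of job $2$. Job $1$ is then the only long job. In the optimal schedule, job $2$ is not with job $1$, since otherwise $u\leq1-p_1\leq1-p_3-d\leq1-w-d$. Thus job $2$ has two companions. Both are smaller than $w$, since otherwise $u+w\leq1-z\leq1-d$.

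By \eqref{eq:uvw}, $p_4\geq v>1/3$. Lemma~\ref{lem:p4} supplies a job of size $p_4$ that is outside rank $1$ and not on $M$. Consider this job, job $3$, and the jobs of sizes $v$ and $w$ on $M$. All four have size at least $w$, and three have size at least $v$. In the optimal schedule, none is with job $2$, and at most one is with job $1$. So three of them are on the remaining machine, and $2v+w\leq1$. This implies $v+w\leq2/3$, contrary to \eqref{eq:uvw}.

Now consider Type B, and let $v$ be the size of the second job on $M$. Then
\[
v>\tfrac76-p_1\geq\tfrac16+z>\tfrac5{12},\qquad p_1>\tfrac76-v\geq\tfrac23 .
\]
Lemma~\ref{lem:p4} gives another job of size at least $v$ outside rank $1$, so $p_5>5/12$. In the optimal schedule, none of the jobs $2,\dots,5$ is with job $1$, and a machine holding two of them has no room for a third job. Therefore $n=6$, $p_6<1/3$, and $p_2<7/12<p_1$. In particular, the second job on $M$ is job $4$ or job $5$.

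After building $R_1$, the run does one of two things.
\begin{itemize}
\item It merges $R_1$ with the row of jobs $4,5$, or with the row of jobs $4,5,6$. The machine of job $1$ is the unique heaviest, so it receives nothing or job $6$.
\item It first adds job $4$ to a machine of load $p_3$. Then job $5$, alone or in a row with job $6$, goes to a lightest machine. This is not the machine of job $1$, because $p_2<p_1$.
\end{itemize}
In neither case does job $4$ or job $5$ join job $1$. This is the final contradiction.
\end{proof}

\begin{theorem}\label{thm:ldm}
For every $m\geq3$ and every way of breaking ties, the worst-case ratio of LDM is exactly $\frac43-\frac1{3(m-1)}$.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:m4} and~\ref{thm:m3} give the upper bound. The first family of instances in Section~\ref{sec:intro} attains it.
\end{proof}

\section{A proof of the bound for BLDM}
\label{sec:bldm}

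Fix $k\geq4$ and write $\eta:=\eta_k$. We will use the estimate
\begin{equation}\label{eq:eta}
\eta_k\leq\frac3{3k-5}.
\end{equation}
It holds for $\eta_4=5/12$. It follows for larger $k$ from $\eta_{k+1}=(1+\eta_k)/(k+1)$, because $(3k-2)^2\leq3(3k-5)(k+1)$ for $k\geq4$.

We begin with a statement about packings that does not involve the algorithm.

\begin{lemma}\label{lem:packing}
Let $y_2\geq\dots\geq y_{k-1}\geq0$. Suppose that $m'\geq1$ machines, each with load at most $1$, together hold at least $rm'+1$ jobs of size at least $y_r$, for every $r\in\{2,\dots,k-1\}$. Then $\sum_{r=2}^{k-1}y_r\leq1-\eta$.
\end{lemma}

\begin{proof}
Put $\Delta_j:=y_j-y_{j+1}$ for $2\leq j<k-1$, and $\Delta_{k-1}:=y_{k-1}$. For a given machine, let $N_j$ be its number of jobs of size at least $y_j$, and let $e_j:=N_j-j$. Then $N_2\leq\dots\leq N_{k-1}$, and
\begin{equation}\label{eq:load}
\sum_{j=2}^{k-1}\Delta_jN_j\leq1 .
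\end{equation}
For each $j$, the sum of $e_j$ over all machines is positive.

For $2\leq j\leq k$, define $\beta_j$ and $x_j$ by
\[
\beta_j:=1-\sum_{i=j}^{k-1}i\Delta_i=\frac{j!}{k!}(1+x_j).
\]
Averaging \eqref{eq:load} over the machines shows that $\beta_j\geq0$, so $x_j\geq-1$. Also, $x_k=0$ and $j\Delta_j=\beta_{j+1}-\beta_j$. Hence
\[
1-\sum_{j=2}^{k-1}y_j=\beta_2+\sum_{j=2}^{k-1}\Delta_j
=\frac1{k-1}+\sum_{j=2}^{k-1}\frac{\beta_j}{j(j-1)}
=\eta+\frac1{k!}\sum_{j=2}^{k-1}(j-2)!\,x_j .
\]
Suppose, for a contradiction, that
\begin{equation}\label{eq:neg}
\sum_{j=2}^{k-1}(j-2)!\,x_j<0 .
\end{equation}
Let $r$ be the largest index with $x_r<0$. Define multipliers
\[
\omega_r:=1,\qquad\omega_{r+1}:=0,\qquad\omega_j:=2^{\,j-r-2}\quad(j\geq r+2).
\]
By induction, for every $s\geq r+2$,
\begin{equation}\label{eq:omega}
\sum_{j=r}^{s-1}\omega_j=\sum_{j=r}^{s-1}(s-1-j)\,\omega_j=\omega_s .
\end{equation}
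Some machine has $\Lambda:=\sum_{j=r}^{k-1}\omega_je_j>0$. Fix such a machine, and let $s\leq k-1$ be the largest index with $\omega_se_s\neq0$.

Suppose that $s=r$. Then $e_r\geq1$ and $e_j=0$ for $j\geq r+2$. If $r<k-1$, then also $e_{r+1}\geq0$, since $N_{r+1}\geq N_r$. So \eqref{eq:load} gives $\Delta_r\leq\beta_r$, that is, $\beta_{r+1}\leq(r+1)\beta_r$. This means that $x_{r+1}\leq x_r<0$, contrary to the choice of $r$.

Therefore $s\geq r+2\geq4$, and $e_j=0$ for $j>s$. Note that $x_{s-1},x_s,x_{s+1}\geq0$. If $e_s\leq-1$, then $N_j\leq s-1$ for all $j<s$, and \eqref{eq:omega} gives $\Lambda\leq0$. So $e_s\geq1$. We claim that
\begin{equation}\label{eq:gain}
(s-2)x_s+x_{s-1}\geq1 .
\end{equation}

If $e_s\geq2$, then \eqref{eq:load} gives $2\Delta_s\leq\beta_s$. Thus $(s+1)(1+x_{s+1})\leq(1+s/2)(1+x_s)$. Hence $x_s\geq s/(s+2)\geq2/3$, and \eqref{eq:gain} holds.

If $e_s=1$, then $N_{s-1}\geq s-2$. Indeed, otherwise $N_j\leq s-3$ for all $j<s$, and \eqref{eq:omega} gives $\Lambda\leq\omega_s+\omega_s-2\omega_s=0$. So $e_{s-1}\geq-1$, and \eqref{eq:load} gives $\Delta_s\leq\beta_{s-1}+\Delta_{s-1}$. In terms of $x$, this reads
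\[
(s^2-1)(1+x_{s+1})\leq(2s-1)(1+x_s)+(s-2)(1+x_{s-1}).
\]
Therefore $(2s-1)x_s+(s-2)x_{s-1}\geq(s-1)(s-2)$. Since $2s-1\leq(s-1)(s-2)^2$ for $s\geq4$, we again obtain \eqref{eq:gain}.

By \eqref{eq:gain}, the terms $j=s-1$ and $j=s$ of \eqref{eq:neg} add up to at least $(s-3)!$. Negative terms occur only for $j\leq r\leq s-2$, and their total is at least $-\sum_{i=0}^{s-4}i!\geq-(s-3)!$. This contradicts \eqref{eq:neg}.
\end{proof}

Next, we reduce a presumed counterexample to one number per rank.

\begin{theorem}\label{thm:upper}
Let $k\geq4$ and $n=km$. The makespan of every run of BLDM is at most $2-\eta_k$ times the optimal makespan of a balanced schedule. The same bound holds for the LD algorithm.
\end{theorem}

\begin{proof}
Scale the optimum to $1$, and suppose that $\ell_1>2-\eta$. Since $\ell_m\leq1$, we have $d>1-\eta>1/2$. The rows $R_2,\dots,R_k$ have spread at most $p_{m+1}\leq1/2$, so they are narrow. By Lemma~\ref{lem:phases}, BLDM merges them into $R_1$ one at a time. So does LD, by definition.

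Lemma~\ref{lem:pattern} now gives a position $h<m$ with
\[
p_h\geq p_m+d,\qquad \ell_1\leq p_h+\sum_{r=2}^ky_r,\qquad\text{where } y_r:=p_{rm+1-h}.
\]
Put $\varepsilon:=1-p_h$. Then
\[
0\leq\varepsilon<\eta,\qquad y_2\leq p_m<\eta,\qquad\sum_{r=2}^ky_r>1-\eta+\varepsilon .
\]

In an optimal schedule, the jobs $1,\dots,h$ lie on distinct machines, which we call \emph{reserved}. The other jobs on a reserved machine have total size at most $\varepsilon$. Only $h-1$ jobs have an index larger than $km+1-h$, so some reserved machine holds none of them. Its $k-1\geq3$ other jobs all have size at least $y_k$. Hence $y_k\leq\varepsilon/3$, and
\begin{equation}\label{eq:sum}
\sum_{r=2}^{k-1}y_r>1-\eta+\tfrac23\varepsilon .
\end{equation}

If $y_2\leq\varepsilon$, then \eqref{eq:sum} gives $1-\eta<(k-\frac83)\varepsilon<(k-\frac83)\eta$, contrary to \eqref{eq:eta}. So $y_2>\varepsilon$. Moreover, \eqref{eq:sum} and \eqref{eq:eta} give
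\[
y_{k-1}>1-(k-2)\eta+\tfrac23\varepsilon\geq\tfrac23\varepsilon .
\]
Thus $(r-1)y_r>\varepsilon$ for every $r\in\{2,\dots,k-1\}$. Counting its large job, a reserved machine therefore holds at most $r-1$ jobs of size at least $y_r$. The other $m':=m-h\geq1$ machines hold at least
\[
(rm+1-h)-h(r-1)=rm'+1
\]
such jobs. Lemma~\ref{lem:packing} now contradicts \eqref{eq:sum}.
\end{proof}

\begin{theorem}\label{thm:bldm}
For every $k\geq4$, the worst-case ratio of BLDM over all instances with $k$ jobs per machine is exactly $2-\sum_{i=0}^{k-1}i!/k!$. No algorithm that gives each machine one job from each rank has a smaller ratio.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. In the second family of instances in Section~\ref{sec:intro}, each of the ranks $2,\dots,k$ consists of equal jobs. Any such algorithm therefore gives the machine of job $1$ the load $2-\eta_k$.
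\end{proof}

We close by returning to the setting of \cite{CS,RT}. After padding with zeros, a schedule minimizes total flowtime exactly when each machine receives one job from each rank, up to exchanges of equal jobs, and processes its jobs shortest first \cite{CMM}. In \cite{RT}, LD is compared with the best such schedule. Our argument compares it with the best schedule of any kind.

\begin{corollary}\label{cor:flow}
Let $k\geq3$ and $n\leq km$. The makespan of the LD schedule is at most $2-\eta_{k+1}$ times the unrestricted optimal makespan. No algorithm that minimizes total flowtime achieves a smaller constant for all $m$.
\end{corollary}

\begin{proof}
Add zeros until there are $k+1$ ranks. This changes neither the LD makespan nor the unrestricted optimum. The proof of Theorem~\ref{thm:upper} used the balance of the optimal schedule only to bound the job taken from the last rank, and that job now has size zero. For the lower bound, take the instance of Section~\ref{sec:intro} with $k+1$ ranks and delete its zeros.
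\end{proof}

\end{document}
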